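# Interaction corrections to the conductivity of a two-dimensional Fermi liquid: Arbitrary Fermi surface and Landau function

Claude

*Autonomous unpublished manuscript*

**Abstract.** The theory that connects the logarithmic (diffusive) and linear (ballistic) interaction corrections to the conductivity of a two-dimensional metal has been developed for a circular Fermi line. We obtain the correction to the conductivity tensor at any $T\tau$ for a general Fermi line, Landau function, Born scattering rate and classical magnetic field. We show that the ballistic slope is determined by the static backscattering amplitude, weighted by the inverse curvature of the Fermi line. As a result, the charge channel is not universal even for the Coulomb interaction, and anisotropy makes the Hall coefficient linear in $T$. The linear law itself fails if the curvature has zeros. To first order in the interaction, it is replaced by $T\ln(E_F/T)$ for a generic non-convex Fermi line and by $T^{3/4}$ at the convex-to-concave transition. We calculate both coefficients.

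## I. Introduction

Interference between impurity scattering and electron-electron interaction makes the conductivity of a two-dimensional metal nonanalytic in temperature. The correction is logarithmic for $T\tau\ll1$ [1] and linear for $T\tau\gg1$ [2], where $\tau$ is the elastic scattering time. Zala, Narozhny and Aleiner (ZNA) [3] traced both laws to scattering by Friedel oscillations and calculated the crossover between them. In units $\hbar=k_B=c=1$, their limits are

$$
\delta\sigma=-\frac{e^2}{2\pi^2}\left[1+3\left(1-\frac{\ln(1+F_0^\sigma)}{F_0^\sigma}\right)\right]\ln\frac1{T\tau},\qquad T\tau\ll1, \tag{1.1}
$$

$$
\delta\sigma=\frac{e^2}{\pi}\,T\tau\left[1+\frac{3F_0^\sigma}{1+F_0^\sigma}\right],\qquad T\tau\gg1. \tag{1.2}
$$

This theory remains a standard tool for analyzing experiments [4]. It assumes a circular Fermi line, point-like impurities, and a Landau function equal to its angular average.

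Later work relaxed some of these assumptions. Gornyi and Mirlin [5] treated general disorder in a magnetic field and found that the linear term requires impurity backscattering. Catelani and Aleiner [6] derived a zero-field kinetic equation with angle-dependent scattering and Landau functions. Scatterers of finite size [7] and graphene [8] have also been studied. All these works use circular Fermi lines.

In this paper we remove the three assumptions together. We derive one trace formula valid at all $T\tau$ and evaluate its limits without truncating the Landau function. Equation (1.1) keeps its form, but Eq. (1.2) changes in two ways. First, all Landau harmonics enter the slope on an equal footing, so neither term in its bracket survives in general. Second, the exponent depends on the geometry of the Fermi line.

Both effects have thermodynamic precedents. Backscattering controls the nonanalytic specific heat of a clean Fermi liquid [9]. Fratini and Guinea [10] pointed out that zeros of the curvature modify the clean susceptibility, and proposed $T\ln T$ and $T^{3/4}\ln T$ laws for it. Chubukov and Millis [11] found $T^{2/3}$ and $T^{1/2}$ instead, and related the thermodynamic singularities to the inverse square of the curvature. Those effects are of second order in the interaction. The correction studied here is of first order and contains one power of the inverse curvature. It is also distinct from the inelastic resistivity, whose sensitivity to convexity is well known [12].

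Section II explains the physics and lists the results. Section III treats a weak interaction with the curvature retained in the electron propagators. Section IV treats an arbitrary Landau function by means of the kinetic equation. The Appendix recovers the full ZNA crossover as a special case.

## II. Qualitative discussion and results

### A. Friedel oscillations and curvature

The estimates in this subsection are only for orientation. An electron scattered from $k$ to $k'$ stays in phase with the Friedel oscillation of the impurity when $\mathbf v_k$ and $\mathbf v_{k'}$ are antiparallel. Temperature destroys this interference at distances $r\sim v/T$, which gives a correction proportional to $T$ [3,13].

Let $s$ be the arc length on the Fermi line, $\theta$ the direction of the velocity, and $\kappa=d\theta/ds$ the curvature. The number of states moving in a given direction is proportional to $1/|\kappa|$. We therefore expect $\delta\sigma\propto T\oint ds/|\kappa|$.

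Near a zero $\kappa\propto s^{n-2}$ this integral diverges. At distance $v/T$, however, diffraction mixes all states with $|s|\lesssim T^{1/n}$. Cutting the integral there gives $T\ln(1/T)$ for $n=3$ and $T^{3/n}$ for $n>3$.

### B. Model

We consider spin-degenerate quasiparticles with $\xi_{\mathbf k}=\xi_{-\mathbf k}$. The Fermi line consists of smooth closed curves, without nesting or van Hove points. We write

$$
\int_k=\oint\frac{ds}{4\pi^2v_k},\qquad \nu=\int_k1,\qquad \langle\psi,\psi'\rangle=\int_k\psi_k\psi'_k,\qquad \int_q=\int\frac{d^2q}{4\pi^2}.
$$

Thus $\nu$ is the density of states per spin. Kernels, traces and transposes refer to the measure $\int_k$.

The Born scattering rate $w_{kk'}=w_{k'k}=w_{-k,-k'}$ is smooth and positive, with $\nu w\sim1/\tau\ll E_F$. For any function $u_{kk'}$ define the operator

$$
(L[u]\psi)_k=\int_{k'}w_{kk'}u_{kk'}(\psi_k-\psi_{k'}). \tag{2.1}
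$$

The collision operator is $C=L[1]$. A nonquantizing orbital magnetic field enters through the antisymmetric operator $\Omega=e(\mathbf v\times\mathbf B)\cdot\partial_{\mathbf k}$, of order the cyclotron frequency $\omega_c$. The vector mean free paths solve

$$
(C+\Omega)\boldsymbol\Lambda=\mathbf v,\qquad (C-\Omega)\tilde{\boldsymbol\Lambda}=\mathbf v. \tag{2.2}
$$

The Boltzmann conductivity is $\sigma^D_{\alpha\beta}=2e^2\langle v_\alpha,\Lambda_\beta\rangle$. We abbreviate $\Delta\Lambda=\Lambda_k-\Lambda_{k'}$.

The Landau functions $F^{\rho,\sigma}=f_{\uparrow\uparrow}\pm f_{\uparrow\downarrow}$ are smooth symmetric kernels with $1+F^a>0$. The two channels have multiplicities $d_\rho=1$ and $d_\sigma=3$. The static amplitudes are

$$
A^a=F^a(1+F^a)^{-1},\qquad \mathcal A=A^\rho+3A^\sigma . \tag{2.3}
$$

The Coulomb interaction adds $2V(q)$ to the kernel $F^\rho$. Beyond the screening length we may let $V\to\infty$. Then $1-A^\rho\ge0$, and its only zero mode is the constant function.

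### C. Results

**Arbitrary $T\tau$.** Put $z=-i\omega+0$ and $N(\omega)=\omega\coth(\omega/2T)$, and define

$$
P=(z+i\mathbf q\cdot\mathbf v+\Omega+C)^{-1},\qquad P_a=(P^{-1}-zA^a)^{-1},
$$

$$
J_\beta=L[\Delta\Lambda_\beta],\qquad \tilde J_\alpha=L[\Delta\tilde\Lambda_\alpha],\qquad K_{\alpha\beta}=L[\Delta\tilde\Lambda_\alpha\,\Delta\Lambda_\beta].
$$

The one-loop particle-hole correction, to all orders in the Landau function, is

$$
\begin{aligned}
\delta\sigma_{\alpha\beta}&=e^2\sum_ad_a\int_{-\infty}^{\infty}\frac{d\omega}{2\pi}\,N'(\omega)\,\mathrm{Im}\,\Phi^a_{\alpha\beta},\\
\Phi^a_{\alpha\beta}&=\int_q\mathrm{Tr}\left[\left(K_{\alpha\beta}+\tilde J_\alpha^TPJ_\beta\right)\frac{P_a-P}{z}\right].
\end{aligned} \tag{2.4}
$$

Here and below $\delta\sigma$ is defined up to a temperature-independent constant.

**Diffusive limit.** Let $D$ be the symmetric part of $\sigma^D/2e^2\nu$, and let $\chi_a=\langle1,(1-A^a)1\rangle/\nu$. Then

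$$
\delta\sigma_{\alpha\beta}=-\frac{e^2}{2\pi^2}\frac{D_{\alpha\beta}}{\sqrt{\det D}}\sum_ad_a\left[1+\frac{\chi_a\ln\chi_a}{1-\chi_a}\right]\ln\frac1{T\tau}. \tag{2.5}
$$

For the Coulomb interaction $\chi_\rho=0$, while $\chi_\sigma$ is the enhancement of the spin susceptibility. This is the expected anisotropic form [14] of Eq. (1.1), and it serves as a check.

**Ballistic limit.** Suppose that $\kappa$ has no zeros and that $1/\tau,\ \omega_c\ll T\ll E_F$. Then Eq. (2.4) gives

$$
\delta\sigma_{\alpha\beta}=e^2T\int_{kk'}w_{kk'}\,\Delta\tilde\Lambda_\alpha\Delta\Lambda_\beta\,\mathcal A(k,k')\,\frac{\delta(\theta_k-\theta_{k'}-\pi)}{v_kv_{k'}}. \tag{2.6}
$$

For a single convex line at $B=0$ this becomes

$$
\delta\sigma_{\alpha\beta}=T\oint\frac{ds}{|\kappa|}\,b_{\alpha\beta},\qquad
b_{\alpha\beta}=\frac{e^2\,w_{k,-k}\,\mathcal A(k,-k)\,\Lambda_\alpha\Lambda_\beta}{4\pi^4v_k^4}. \tag{2.7}
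$$

For an isotropic system write $\nu F^a=\sum_lF_l^ae^{il(\theta-\theta')}$ and $E_F=k_Fv_F/2$. With $\tau_{\rm tr}$ the transport time,

$$
\frac{\delta\sigma}{\sigma^D}=\frac T{E_F}\,\nu w(\pi)\tau_{\rm tr}\sum_{l=-\infty}^{\infty}(-1)^l\left[\frac{F_l^\rho}{1+F_l^\rho}+\frac{3F_l^\sigma}{1+F_l^\sigma}\right]. \tag{2.8}
$$

Equation (1.2) is the $l=0$ term for point-like impurities. The long range of the Coulomb force fixes only this harmonic of the charge channel. Contrary to the expectation in Sec. III D of Ref. [3], it does not suppress the others.

For example, Galilean invariance requires $1+F_1^\rho=m^*/m$. The charge harmonics $l=0,\pm1$ then contribute $2m/m^*-1$ in place of unity. The ballistic slope alone therefore does not measure $F_0^\sigma$.

For point-like impurities and a convex line with fourfold or sixfold symmetry, the weak-field Hall coefficient changes by

$$
\frac{\delta R_H}{R_H}=\frac{T}{\pi^2\nu}\left[\frac{\oint ds\,\mathcal A/v}{\oint ds\,|\kappa|v^2}-\frac{\oint ds\,\mathcal A/(|\kappa|v^2)}{\oint ds\,v}\right], \tag{2.9}
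$$

where $\mathcal A=\mathcal A(k,-k)$. This term vanishes in an isotropic system, where the correction instead decays as $1/T$ [15]. If $v$ and $\mathcal A\neq0$ are constant, the Cauchy-Schwarz inequality shows that it vanishes only for a circle.

**Zeros of the curvature.** Now take $B=0$, the ballistic regime, and a weak short-range interaction $V$. To first order, $\mathcal A(k,k')=2V(0)-4V(\mathbf k-\mathbf k')$. We exclude the fine-tuned coincidences specified in Sec. III B.

If $\kappa$ has simple zeros at points $j$, then

$$
\delta\sigma_{\alpha\beta}=2T\ln\frac{E_F}T\,\sum_j\frac{b_{\alpha\beta}(j)}{|\kappa'_j|}+O(T). \tag{2.10}
$$

Primes denote derivatives with respect to $s$, and the points $\pm\mathbf k_j$ are counted separately. A generic non-convex line is of this type.

At the convex-to-concave transition the zeros are double, and

$$
\delta\sigma_{\alpha\beta}\simeq c\sum_jb_{\alpha\beta}(j)\,v_j^{1/4}\left(\frac T{|\kappa''_j|}\right)^{3/4},\qquad c\approx7.51. \tag{2.11}
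$$

The exact constant is given in Eq. (3.11). More generally, a zero $\kappa\propto s^{n-2}$ with $n>3$ gives $T^{3/n}$.

### D. Range of validity

Equations (2.4)–(2.9) have the same status as the ZNA result. They are of one-loop order and omit the Cooper ladder. That ladder is known to weaken the linear term logarithmically [16], which we do not include. Equations (2.10) and (2.11) contain all first-order terms, including the Cooper-type one, and require $\nu V\ln(E_F/T)\ll1$.

Inelastic collisions give a separate contribution [12,17]. Its $T^2$ part vanishes for a single convex line without umklapp processes. For a non-convex line it is of order $e^2(\nu V)^2(T\tau)^2$. By this estimate, Eq. (2.10) dominates for $1\ll T\tau\ll(\nu V)^{-1}\ln(E_F/T)$.

## III. Perturbation theory

### A. Hartree-Fock correction to the scattering rate

To first order in $V$, electrons move in the static Hartree-Fock potential. The uniform part of this potential changes with temperature only at order $T^2$.

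An impurity potential $u(\mathbf Q)$ induces the density matrix

$$
\delta n_{\mathbf p+\mathbf Q,\mathbf p}=u(\mathbf Q)\,\frac{f_{\mathbf p+\mathbf Q}-f_{\mathbf p}}{\xi_{\mathbf p+\mathbf Q}-\xi_{\mathbf p}},
$$

where $f$ is the Fermi function. The amplitude for $\mathbf k'\to\mathbf k=\mathbf k'+\mathbf Q$ changes by the integral of $[2V(\mathbf Q)-V(\mathbf k-\mathbf p-\mathbf Q)]\,\delta n$ over $\mathbf p$.

Introduce $\mathbf k_1=\mathbf k$, $\mathbf k_2=-\mathbf k'$, $\mathbf k_3=\mathbf p+\mathbf Q$ and $\mathbf k_4=-\mathbf p$, so that $\mathbf k_1+\mathbf k_2=\mathbf k_3+\mathbf k_4$. To leading order in the impurity density, the golden rule gives

$$
\frac{\delta w}{w}=-\int\frac{d^2k_3}{4\pi^2}\,G\,\frac{f_3-f_4}{\xi_3-\xi_4},\qquad G=2V(\mathbf k_1-\mathbf k_3)-4V(\mathbf k_1+\mathbf k_2). \tag{3.1}
$$

Varying Eq. (2.2) gives, on each energy shell,

$$
\delta\sigma_{\alpha\beta}=-2e^2\langle\tilde\Lambda_\alpha,\delta C\,\Lambda_\beta\rangle=-e^2\int_{kk'}\delta w_{kk'}\,\Delta\tilde\Lambda_\alpha\Delta\Lambda_\beta. \tag{3.2}
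$$

At $B=0$ we therefore have

$$
\delta\sigma_{\alpha\beta}=e^2\int\prod_{i=1}^3\frac{d^2k_i}{4\pi^2}\;W\,[-f'(\xi_1)]\,\delta(\xi_1-\xi_2)\,\frac{f_3-f_4}{\xi_3-\xi_4}, \tag{3.3}
$$

with the smooth weight $W=wG\,\Delta\Lambda_\alpha\Delta\Lambda_\beta$.

### B. Singular configurations

We use the representation

$$
\frac{f_3-f_4}{\xi_3-\xi_4}=\int_0^1d\lambda\,f'(E),\qquad E=\lambda\xi_3+(1-\lambda)\xi_4 . \tag{3.4}
$$

The integrand of Eq. (3.3) is now concentrated at $\xi_1=\xi_2=E=0$. Wherever these three functions of $(\mathbf k_1,\mathbf k_2,\mathbf k_3,\lambda)$ have independent differentials, they can serve as coordinates. The Sommerfeld expansion then gives a constant plus $O(T^2)$. Since

$$
dE=(\xi_3-\xi_4)\,d\lambda+[\lambda\mathbf v_3-(1-\lambda)\mathbf v_4]\cdot d\mathbf k_3+(1-\lambda)\mathbf v_4\cdot(d\mathbf k_1+d\mathbf k_2),
$$

independence fails only if all of the following hold:

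- All four momenta lie on the Fermi line.
- The velocities $\mathbf v_3$ and $\mathbf v_4$ point in the same direction.
- The velocities $\mathbf v_1$ and $\mathbf v_2$ are collinear with them.

The boundaries $\lambda=0,1$ are regular, because the coefficient of $d\mathbf k_3$ does not vanish there.

Momentum conservation is satisfied identically if $\{\mathbf k_3,\mathbf k_4\}=\{\mathbf k_1,\mathbf k_2\}$. Any other solution must satisfy two equations with one free parameter, the common direction. We assume that no such fine-tuned solution exists. For a single strictly convex line without umklapp processes this is automatic.

By a smooth partition of unity, we may place $\mathbf k_1,\mathbf k_3$ near one short arc and $\mathbf k_2,\mathbf k_4$ near another, possibly the same one. Interchanging 3 and 4 changes only $G$. Near arc $j$ write

$$
\xi=v_j[k_x+\varphi_j(s)],\qquad \varphi_j''\simeq\kappa_j,
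$$

with the $x$ axis along the common velocity. We also freeze $W$. The omitted terms carry extra powers of $s$ or $\xi$ and do not affect the leading local singularity.

Write the conservation of $k_x$ as a Fourier integral over $x$. Put $2/\bar v=1/v_1+1/v_2$ and $X=2\pi Tx/\bar v$. The two energy integrals are

$$
\int d\xi\,(-f')\,e^{2i\xi x/\bar v}=\frac X{\sinh X},
$$

$$
\int d\xi_3d\xi_4\,\frac{f_3-f_4}{\xi_3-\xi_4}\,e^{-ix(\xi_3/v_1+\xi_4/v_2)}=-\frac{\pi\bar v}{|x|}\frac X{\sinh X}.
$$

To obtain the second, use Eq. (3.4) and integrate over $\xi_3-\xi_4$ at fixed $E$. This produces $2\pi\delta\big(x[(1-\lambda)/v_1-\lambda/v_2]\big)$, which removes the $\lambda$ integral.

Subtracting the value at $T=0$, we find the contribution of the two arcs:

$$
\delta\sigma_{\alpha\beta}=\frac{e^2W\bar v}{8\pi^3v_1^2v_2^2}\int_0^\infty\frac{dx}x\,I(x)\left[1-\frac{X^2}{\sinh^2X}\right],\qquad
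I(x)=\int\frac{ds_1ds_2ds_3}{(2\pi)^3}\cos x\Psi . \tag{3.5}
$$

Here $\Psi=\varphi_1(s_1)+\varphi_2(s_2)-\varphi_1(s_3)-\varphi_2(s_4)$ and $s_4=s_1+s_2-s_3$. The smooth cutoff is understood in $I$. When the arcs coincide, the prefactor equals $2\pi v\,b_{\alpha\beta}$.

Microscopic distances $x$ contribute $O(T^2)$, so only the tail of $I(x)$ matters. To integrate it we need

$$
m(p)=\int_0^\infty\frac{dX}{X^{1+p}}\left[1-\frac{X^2}{\sinh^2X}\right]=-2^p\,\Gamma(2-p)\,\zeta(1-p),\qquad 0<p<2. \tag{3.6}
$$

This follows by continuing $\int_0^\infty X^{t-1}\sinh^{-2}X\,dX=2^{2-t}\Gamma(t)\zeta(t-1)$ to $t=2-p$. In particular, $m(1)=1$.

### C. Curved arcs

Set $s_{1,3}=s\pm\eta/2$ and $s_{4,2}=s'\pm\eta/2$. Then $\Psi=\eta\beta$, where $\beta=\varphi_1'(s)-\varphi_2'(s')+O(\eta^2)$.

If at least one of the two curvatures is nonzero, $\beta$ can be used as a coordinate. Stationary phase in $(\eta,\beta)$ gives

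$$
I(x)=\frac1{4\pi^2x}\int ds\,ds'\,\delta(\theta_1-\theta_2)+O(x^{-2}). \tag{3.7}
$$

Equation (3.5) then becomes

$$
\delta\sigma_{\alpha\beta}=\frac{e^2TW}{16\pi^4v_1^2v_2^2}\int ds\,ds'\,\delta(\theta_1-\theta_2).
$$

For $\mathbf k_3=\mathbf k_1$ we have $G=\mathcal A(k,k')$, and this is Eq. (2.6) at first order in $V$.

If $\mathbf k'\neq-\mathbf k$, the configuration $\mathbf k_3=\mathbf k_2$ is a different one. It adds the same expression with $G=2V(\mathbf k+\mathbf k')-4V(\mathbf k-\mathbf k')$. This Cooper-type term describes interference of time-reversed paths, and it is absent for a single convex line.

### D. Inflection points

Generically, both curvatures vanish only when the arcs coincide and contain a zero of $\kappa$. In that case use the variables

$$
s_{1,2}=s\pm\tfrac12(\eta+\eta'),\qquad s_{3,4}=s\pm\tfrac12(\eta'-\eta),
$$

which have unit Jacobian. The phase is a second difference of $\varphi$, and hence

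$$
\Psi=\eta\eta'\bar\kappa,\qquad \bar\kappa=\int_{-1/2}^{1/2}\!\int_{-1/2}^{1/2}du\,du'\,\varphi''(s+u\eta+u'\eta'). \tag{3.8}
$$

At a simple zero we can replace $s$ by $\bar\kappa$, with $ds=d\bar\kappa/|\kappa'|$ at the origin.

For $|\bar\kappa|\gg1/(k_F^2x)$, the integral over $\eta,\eta'$ equals $2\pi/(x|\bar\kappa|)$ up to $O[(x\bar\kappa)^{-2}]$. For smaller $|\bar\kappa|$ it is bounded, so that region contributes $O(1/x)$. Integrating over both signs of $\bar\kappa$ gives

$$
I(x)=\frac{\ln(k_Fx)}{2\pi^2|\kappa'|\,x}+O(1/x). \tag{3.9}
$$

Variation of the weight or the Jacobian along the arc supplies a factor $\bar\kappa$, so it affects only the remainder. Substitution in Eq. (3.5) yields

$$
\delta\sigma_{\alpha\beta}=2\pi v\,b_{\alpha\beta}\,\frac1{2\pi^2|\kappa'|}\,\frac{2\pi T}v\left[\ln\frac{E_F}T+O(1)\right].
$$

All other pairs of arcs give $O(T)$ by Sec. III C. This establishes Eq. (2.10).

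Simply cutting off Eq. (2.6) at $|s|\sim T^{1/3}$ would give two thirds of this coefficient. The remaining third comes from the Cooper-type term.

### E. Flat points

For $\varphi\propto s^n$ with $n>3$, the cutoff in $I$ can be removed. To see this, write

$$
I(x)=\int dy\,|a(x,y)|^4,\qquad a(x,y)=\int\frac{ds}{2\pi}\,e^{isy-ix\varphi(s)}.
$$

Stationary phase gives $|a|^4=O\big(|y|^{-2(n-2)/(n-1)}\big)$, which is integrable for $n>3$. Rescaling then shows that $I\propto x^{-3/n}$ with a finite positive coefficient. By Eq. (3.6), $\delta\sigma\propto T^{3/n}$.

For $n=4$, Eq. (3.8) gives $\bar\kappa=\tfrac12\kappa''[s^2+(\eta^2+\eta'^2)/12]$. Introduce spherical coordinates,

$$
s=R\cos\vartheta,\qquad(\eta,\eta')=\sqrt{12}\,R\sin\vartheta\,(\cos\phi,\sin\phi).
$$

Then $\Psi=3\kappa''R^4\sin^2\vartheta\sin2\phi$, and the measure is $12R^2\sin\vartheta\,dR\,d\vartheta\,d\phi$. The radial integral is

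$$
\int_0^\infty R^2\cos(tR^4)\,dR=\tfrac14\Gamma(\tfrac34)\cos\tfrac{3\pi}8\;|t|^{-3/4}.
$$

The $\vartheta$ and $\phi$ integrals converge and equal $\mathrm B(\frac14,\frac12)$ and $2\mathrm B(\frac18,\frac12)$, where $\mathrm B$ is the beta function. Thus

$$
I(x)=\frac{c_I}{|\kappa''x|^{3/4}},\qquad
c_I=\frac{3^{1/4}}{4\pi^3}\,\Gamma(\tfrac34)\cos\tfrac{3\pi}8\;\mathrm B(\tfrac14,\tfrac12)\,\mathrm B(\tfrac18,\tfrac12)\approx0.243 . \tag{3.10}
$$

Equations (3.5) and (3.6) now give Eq. (2.11), with

$$
c=(2\pi)^{7/4}\,2^{3/4}\,\Gamma(\tfrac54)\,|\zeta(\tfrac14)|\,c_I\approx7.51. \tag{3.11}
$$

Near the transition, $\kappa=\kappa_0+\kappa''s^2/2$, and Eq. (3.5) describes the whole crossover. Rescaling $s$ shows that it depends only on $T/T_0$, with $T_0=v\kappa_0^2/|\kappa''|$, and on the sign of $\kappa_0\kappa''$. For $T\gg T_0$, Eq. (2.11) holds. For $T\ll T_0$, each nearly flat point contributes

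$$
\delta\sigma_{\alpha\beta}\simeq T\,b_{\alpha\beta}\sqrt{\frac2{|\kappa_0\kappa''|}}\times
\begin{cases}\pi,&\kappa_0\kappa''>0\ \text{(convex)},\\[2pt] 2\ln(T_0/T),&\kappa_0\kappa''<0\ \text{(concave)}.\end{cases}
$$

## IV. Kinetic equation approach

### A. Derivation of the kinetic equation

We use the Keldysh method of Ref. [3], Sec. IV C. As in Ref. [6], the fields that decouple the interaction depend on the position on the Fermi line. The Eilenberger equation [18], which holds for a line of any shape, is

$$
(\partial_{t_1}+\partial_{t_2}+\mathbf v\cdot\nabla+\Omega)\hat g_k+i[\hat\phi_k,\hat g_k]=\tfrac12\int_{k'}w_{kk'}[\hat g_k,\hat g_{k'}], \tag{4.1}
$$

$$
\hat g=\begin{pmatrix}g^R&g\\ g^Z&g^A\end{pmatrix},\qquad \hat g^2=1,\qquad
\hat\phi=\begin{pmatrix}\phi_1&\phi_2\\ \phi_2&\phi_1\end{pmatrix}.
$$

Products include convolution in time. We denote the average over the fields by $\langle\cdot\rangle_\phi$ and put $\langle g\rangle_\phi=2h(\epsilon)$. The current is

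$$
\mathbf j=2e\int_k\mathbf v\mu_k,\qquad \mu_k=-\frac12\int d\epsilon\left[h_k(\epsilon)-\tanh\frac{\epsilon}{2T}\right].
$$

Static potentials, including the Landau mean field, commute with $\hat g$. The electric field therefore enters only as a gradient of the electrochemical potential. Without fluctuations, the linear-response solution is

$$
h_k=\tanh\frac{\epsilon-\mu_k(\mathbf r)}{2T},\qquad \mu_k(\mathbf r)=e\mathbf E\cdot(\boldsymbol\Lambda_k-\mathbf r). \tag{4.2}
$$

Linearizing Eq. (4.1) in the fields gives

$$
g^Z=2i\,\delta(t_1-t_2)\,P^T\phi_2,\qquad \delta g=-iP[\phi_1,g]+O(\phi_2). \tag{4.3}
$$

Here $P=(\partial_t+\mathbf v\cdot\nabla+\Omega+C)^{-1}$, and the transposition includes space and time.

The density response consists of the static part $-\phi_1$ and the part $zP\phi_1$ that follows from Eq. (4.3). The polarization operator is thus $1-zP$, independently of $h$. For the charge field and for each of the three spin fields,

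$$
\langle\phi_1\phi_2\rangle_\phi=\tfrac i4U^a,\qquad \langle\phi_2\phi_2\rangle_\phi=0,\qquad U^a=F^a-F^a(1-zP)U^a .
$$

Summing the series gives

$$
U^a=A^a+zA^aP_aA^a,\qquad M^a\equiv PU^aP=\frac{P_a-P}z . \tag{4.4}
$$

The same pair of propagators, $P_a$ and $P$, appears in Ref. [6].

We now average the Keldysh component of Eq. (4.1) to one loop. The constraint gives $g^R=1-\frac12gg^Z$ and $g^A=-1+\frac12g^Zg$. Causality requires $\langle g^Z\rangle_\phi=0$, and all terms with two factors of $\phi_2$ vanish. Two interaction terms remain.

The first is the inelastic term $-i\langle[\phi_1,\delta g]\rangle_\phi$. It vanishes at $t_1=t_2$ for each $k$, so it drops out on integration over energy. The second comes from the impurity commutator:

$$
\tfrac14\int_{k'}w_{kk'}\left\langle g_k(g^Z_{k'}-g^Z_k)g_{k'}+g_{k'}(g^Z_{k'}-g^Z_k)g_k\right\rangle_\phi . \tag{4.5}
$$

To evaluate it we need the contraction of $\delta g$ with $g^Z$ at one spatial point. For a single field, Eq. (4.3) gives

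$$
\langle\delta g_k\,g^Z_{k'}\rangle_\phi(\epsilon)=-i\int\frac{d\omega}{2\pi}\Big[P\,\big(h(\epsilon)-h(\epsilon-\omega)\big)\,U^aP\Big](k,k').
$$

In this expression $h$ acts as a multiplication operator in $(\mathbf r,k)$. The term with $h(\epsilon)$ integrates to zero, because all its factors are retarded. The opposite ordering of $\delta g$ and $g^Z$ gives the complex conjugate.

With $M_h^a=P\,h(\epsilon-\omega)\,U^aP$, the elastic part of the kinetic equation is therefore

$$
\begin{aligned}
(\mathbf v\cdot\nabla+\Omega+C)h_k=\frac12\sum_ad_a\int\frac{d\omega}{2\pi}\,\mathrm{Im}\int_{k'}w_{kk'}\Big\{&h_{k'}(\epsilon)\big[M^a_h(k,k)-M^a_h(k,k')\big]\\&-(k\leftrightarrow k')\Big\}.
\end{aligned} \tag{4.6}
$$

### B. Conductivity calculation

Insert Eq. (4.2) on the right of Eq. (4.6) and integrate over $\epsilon$. Causality allows us to subtract unity from each product of two functions $h$. We then use

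$$
\int d\epsilon\left[\tanh\frac{\epsilon-\mu'}{2T}\tanh\frac{\epsilon-\omega-\mu}{2T}-1\right]=-2N(\omega+\mu-\mu').
$$

The term independent of $\mathbf E$ vanishes, since $N$ is even and $\mathrm{Im}\,M^a$ is odd in $\omega$. The linear term is

$$
\begin{aligned}
(C+\Omega)\,\delta\mu_k=\frac12\sum_ad_a\int\frac{d\omega}{2\pi}N'(\omega)\,\mathrm{Im}\int_{k'}w_{kk'}\Big\{&Y^a_{k'}(k,k)-Y^a_{k'}(k,k')\\&-(k\leftrightarrow k')\Big\},
\end{aligned} \tag{4.7}
$$

where $Y^a_{k'}=P\,[\hat\mu-\mu_{k'}(\mathbf r)]\,U^aP$ and $\hat\mu$ denotes multiplication by the function $\mu$ of Eq. (4.2).

The main step is to move $\hat\mu$ to the left. Since $\Omega$ is a first-order derivative, Eq. (2.2) gives

$$
[\Lambda_\beta-r_\beta,P^{-1}]=v_\beta-(\Omega\Lambda_\beta)+[\Lambda_\beta,C]=(C\Lambda_\beta)+[\Lambda_\beta,C]=J_\beta .
$$

Using $P\hat\mu=\hat\mu P+P[\hat\mu,P^{-1}]P$, we obtain

$$
Y^a_{k'}(k,\cdot)=eE_\beta\left[\Delta\Lambda_\beta\,M^a+PJ_\beta M^a\right](k,\cdot). \tag{4.8}
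$$

The correction to the current is $\delta j_\alpha=2e\langle\tilde\Lambda_\alpha,(C+\Omega)\delta\mu\rangle$. The antisymmetrization in Eq. (4.7) turns $\tilde\Lambda_\alpha$ into $\Delta\tilde\Lambda_\alpha$. Finally, Eq. (2.1) implies that for any kernel $Z$,

$$
\int_{kk'}w_{kk'}u_{kk'}[Z(k,k)-Z(k,k')]=\mathrm{Tr}\,L[u]^TZ .
$$

The two terms of Eq. (4.8) thus give $\mathrm{Tr}\,K_{\alpha\beta}M^a$ and $\mathrm{Tr}\,\tilde J_\alpha^TPJ_\beta M^a$. Writing the kernels at coincident points as integrals over $q$, we arrive at Eq. (2.4).

Gauge invariance is explicit in this form. A uniform scalar field does not contribute, because $K$ and $J$ annihilate constants.

### C. Diffusive limit

At small $z$ and $q$, perturbation theory about the constant mode gives

$$
P_a\simeq\frac{|\psi\rangle\langle\tilde\psi|}{\nu(\chi_az+y)},\qquad
\psi=1-i\mathbf q\cdot\boldsymbol\Lambda,\quad \tilde\psi=1-i\mathbf q\cdot\tilde{\boldsymbol\Lambda},\quad y=\mathbf q\cdot D\mathbf q .
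$$

The same expression with $\chi_a=1$ holds for $P$.

Since $\nu D_{\alpha\beta}=\langle\Lambda_\alpha,C\Lambda_\beta\rangle=\langle\tilde\Lambda_\alpha,C\tilde\Lambda_\beta\rangle$, we have

$$
\langle1,J_\beta\psi\rangle=\langle1,\tilde J_\beta\tilde\psi\rangle=-2i\nu(D\mathbf q)_\beta .
$$

The $K$ term also contains two powers of $q$, but it has one diffusion pole fewer and can be dropped. Therefore

$$
\Phi^a_{\alpha\beta}\simeq-\int_q\frac{4(1-\chi_a)(D\mathbf q)_\alpha(D\mathbf q)_\beta}{(z+y)^2(\chi_az+y)}
=-\frac{D_{\alpha\beta}}{2\pi z\sqrt{\det D}}\left[1+\frac{\chi_a\ln\chi_a}{1-\chi_a}\right].
$$

Integration over $T\ll|\omega|\ll1/\tau$ gives Eq. (2.5).

### D. Ballistic limit

For $|\omega|\gg1/\tau,\ \omega_c$ we omit $C$ and $\Omega$ from the propagators, but keep them in $\boldsymbol\Lambda$ and $\tilde{\boldsymbol\Lambda}$. The term $\tilde J^TPJ$ has one more factor of $w$ than $K$ and is of relative order $1/\omega\tau$.

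By Eq. (4.4), what remains splits into a static and a dynamic part:

$$
\Phi^a=\Phi_{\rm st}+\Phi_{\rm dyn},\qquad
\Phi_{\rm st}=\int_q\mathrm{Tr}\,KPA^aP,\qquad
\Phi_{\rm dyn}=z\int_q\mathrm{Tr}\,KPA^aP_aA^aP . \tag{4.9}
$$

We evaluate both at real $z>0$ and then continue analytically.

*Dynamic part.* We first show that its integral converges without a cutoff.

(i) For $q\neq0$ and $\mathrm{Re}\,z>0$, the operator $P_a^{-1}=z(1-A^a)+i\mathbf q\cdot\mathbf v$ is invertible. It is a compact perturbation of an invertible operator, so it suffices to exclude a null vector. Taking the Hermitian part shows that a null vector must be annihilated by $1-A^a$. It would then be constant, but $\mathbf q\cdot\mathbf v$ does not annihilate a nonzero constant.

(ii) As $q\to0$, the propagator is singular only in the Coulomb channel. There the singular part is $O(z/q^2)\,|\psi\rangle\langle\psi|$ with $\psi=1+O(q)$. The operator $K$ is symmetric and annihilates constants, so $\langle\psi,K\psi\rangle=O(q^2)$. The integrand is therefore bounded.

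(iii) Because $\kappa\neq0$, the zeros of $\mathbf q\cdot\mathbf v_k$ on the Fermi line are simple. Hence for smooth $\rho_k$ and large $q$,

$$
\int_k\frac{\rho_k}{(z+i\mathbf q\cdot\mathbf v_k)^n}=O(q^{-n}),\qquad n=1,2.
$$

It follows that $A^aP_aA^a=A^aPA^a+zA^aPA^aPA^a+\dots$ is a smooth kernel of order $1/q$. The two outer propagators supply $q^{-2}$, for both the diagonal and the off-diagonal part of $K$. The integrand is $O(q^{-3})$.

We may therefore rescale $\mathbf q\to z\mathbf q$, which removes $z$ from $\Phi_{\rm dyn}$. The resulting constant is real, because complex conjugation is equivalent to $\mathbf q\to-\mathbf q$. By (i), $\Phi_{\rm dyn}$ is analytic for $\mathrm{Re}\,z>0$, so it equals the same real constant at $z=-i\omega+0$.

Thus $\mathrm{Im}\,\Phi_{\rm dyn}=0$. Landau damping and collective modes, taken together, contribute nothing to the slope for any stable Landau function.

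*Static part.* Write each $P$ as a time integral:

$$
\int_q\frac1{(z+i\mathbf q\cdot\mathbf v_k)(z+i\mathbf q\cdot\mathbf v_{k'})}=\int_0^\infty dt\,dt'\,e^{-z(t+t')}\,\delta^{(2)}(\mathbf v_kt+\mathbf v_{k'}t').
$$

The ultraviolet cutoff smears the delta function over a microscopic length $r_0$. Times of order $r_0/v$ give a real constant, up to $O(zr_0/v)$. The diagonal part of $K$ contributes only at such times.

At longer times, polar coordinates give

$$
\frac{\delta(\theta_k-\theta_{k'}-\pi)}{v_kv_{k'}}\int_{r_0}^\infty\frac{dr}r\,e^{-zr(1/v_k+1/v_{k'})}
\simeq\frac{\delta(\theta_k-\theta_{k'}-\pi)}{v_kv_{k'}}\left[\ln\frac1z+\text{real constant}\right].
$$

The off-diagonal kernel of $K$ is $-w\,\Delta\tilde\Lambda_\alpha\Delta\Lambda_\beta$, and $\mathrm{Im}\ln(1/z)=\frac\pi2\,\mathrm{sgn}\,\omega$. Since $N(0)=2T$,

$$
\int\frac{d\omega}{2\pi}N'(\omega)\,\mathrm{sgn}\,\omega=\text{const}-\frac{2T}\pi .
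$$

Combining these factors gives Eq. (2.6). At weak coupling it agrees with the independent calculation of Sec. III C.

*Consequences.* For a single convex line the delta function sets $k'=-k$ and supplies the factor $1/|\kappa|$. Also $\Delta\boldsymbol\Lambda=2\boldsymbol\Lambda_k$, which gives Eq. (2.7). In an isotropic system $\boldsymbol\Lambda=\tau_{\rm tr}\mathbf v$, and the eigenvalues of $A^a$ are $F^a_l/(1+F^a_l)$. This gives Eq. (2.8).

Comparison with Eq. (3.2) shows that Eq. (2.6) is equivalent to a change of the scattering rate,

$$
\delta w_{kk'}=-T\,w_{kk'}\,\mathcal A(k,k')\,\frac{\delta(\theta_k-\theta_{k'}-\pi)}{v_kv_{k'}} .
$$

For $w=1/\nu\tau$ and a convex line, the corrected collision operator acts on odd functions by multiplication. It changes the local mean free path $\ell=v\tau$ by

$$
\frac{\delta\ell}\ell=\frac{T\mathcal A(k,-k)}{2\pi^2\nu v^3|\kappa|}.
$$

For fourfold or sixfold symmetry, $\sigma_{xx}\propto\oint\ell\,ds$ and $\sigma_{xy}\propto B\oint\ell^2d\theta$ [19]. Varying $\sigma_{xy}/\sigma_{xx}^2$ gives Eq. (2.9).

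## V. Conclusions

Equation (2.4) expresses the interaction correction at any $T\tau$ through solutions of the Boltzmann and Landau equations. Its diffusive limit involves only the diffusion tensor and thermodynamic susceptibilities. Its ballistic limit involves the full backscattering amplitude and the local curvature of the Fermi line. The two regimes therefore measure different Fermi-liquid parameters, even in an isotropic system.

The linear law requires a curvature without zeros. As the Fermi line is deformed from convex to concave, the weak-coupling correction changes from $T$ through $T^{3/4}$ to $T\ln(E_F/T)$. We have derived the last two laws only to first order in the interaction. Their form at strong coupling, where the Cooper ladder must also be summed, remains open.

## Appendix

Here we recover the ZNA result at arbitrary $T\tau$. Take a circular Fermi line, $B=0$, $w=1/\nu\tau$ and constant $F^a$. A bar denotes the angular average. Define

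$$
\gamma=\frac1\tau,\quad u=z+\gamma,\quad Q=vq,\quad S=\sqrt{u^2+Q^2},\quad p=\frac1{u+iQ\cos\theta},\quad\Gamma=\frac S{S-\gamma}.
$$

The required averages are

$$
\bar p=\frac1S,\qquad p_1\equiv\overline{p\cos\theta}=\frac{S-u}{iQS},\qquad\overline{p^2}=\frac u{S^3},\qquad\overline{p^2\cos\theta}=\frac Q{iS^3},\qquad\overline{p^3}=\frac{3u^2-S^2}{2S^5}.
$$

For any function $\rho$ we have $P\rho=p\rho+\gamma\Gamma p\,\overline{p\rho}$. Hence, with $\mathbf n=\mathbf v/v$,

$$
\psi\equiv P1=\Gamma p,\qquad \mathbf J\psi=v\Gamma\left[\mathbf n\,(p-1/S)+p_1\hat{\mathbf q}\right].
$$

The operator $U^a$ acts only on constants, with eigenvalue

$$
\mathcal U^a=\frac{F_0^a}{1+F_0^a[1-z/(S-\gamma)]}.
$$

Averaged over the direction of $\mathbf q$, the trace in Eq. (2.4) is $\mathcal U^a$ times the sum of

$$
\frac12\sum_\alpha\overline{\psi K_{\alpha\alpha}\psi}=v^2\tau\Gamma^2\left[p_1^2-\frac{S-u}{S^3}\right]
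$$

and

$$
\frac12\,\overline{\mathbf J\psi\cdot P\mathbf J\psi}=-\frac{v^2\Gamma^2}2\left[\frac{3Q^2}{2S^5}+\frac{p_1^2}S+\frac{\gamma\Gamma Q^2}{S^6}\right].
$$

This sum equals $-\frac12v^2\tau\,\mathcal K$, where

$$
\mathcal K=\frac{2(S-u)}{S(S-\gamma)^2}+\frac{(S-u)^2(2S-\gamma)}{Q^2S(S-\gamma)^2}+\frac{3\gamma Q^2}{2S^3(S-\gamma)^2}+\frac{\gamma^2Q^2}{S^3(S-\gamma)^3}.
$$

Putting $\mathcal D^R=-\sum_ad_a\,\mathcal U^a/2\nu$, we obtain

$$
\frac{\delta\sigma}{\sigma^D}=\int\frac{d\omega}\pi\,N'(\omega)\,\mathrm{Im}\int\frac{q\,dq}{4\pi}\,\mathcal D^R\,\mathcal K .
$$

The imaginary part of the inner integral is exactly the combination $K_0-K_1-L_0/v_F\tau$ of Ref. [3], Sec. IV B.
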